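\documentclass[11pt,a4paper]{amsart}
\usepackage{mathrsfs,amssymb,amsthm,hyperref}

\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\E}{\mathscr E}
\newcommand{\J}{\mathscr J}
\newcommand{\W}{\mathscr C}
\newcommand{\F}{\mathcal F}
\newcommand{\Ga}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sph}{\mathbb S}
\newcommand{\bG}{\mathbf G}
\newcommand{\bd}{\mathbf d}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

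\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Local Index Formulae for the Full Affine Metaplectic Group]{Local Index Formulae for Shubin Type Operators and the Full Affine Metaplectic Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study operators $\sum A_gU_g$ on $L^2(\R^n)$, where the $A_g$ are Shubin type pseudodifferential operators and the $U_g$ quantize arbitrary affine canonical transformations. We represent the Chern--Connes character of the symbol extension by an explicit cyclic cocycle and prove a local index formula, in which only elements of finite order occur. No isometry, discreteness, growth or Diophantine condition is imposed on the group. Twisted Euler operators and isometric transformations give back the index formula of Savin and Schrohe. Up to stable homotopy, our formula covers every symbol that is invertible in the $\ell^1$ crossed product, and, for groups with the Haagerup property, every symbol that is invertible in the $C^*$-crossed product. We show that it fails for $C^*$-invertible symbols over a Kazhdan group.
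\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is concerned with the index of operators
\begin{equation}\label{eq-op}
A=\sum_{g\in G}A_gU_g\quad\text{on }L^2(\R^n).
\end{equation}
Here $G$ is a group of affine canonical transformations of $T^*\R^n$, $U_g$ is a unitary quantization of $g$, and the $A_g$ are Shubin type pseudodifferential operators of order zero. The $U_g$ include Heisenberg--Weyl operators and fractional Fourier transforms. They also include dilations and multiplications by $e^{i\langle Mx,x\rangle}$, which come from non-isometric transformations.

Savin and Schrohe \cite{SS1} considered the algebra of finite linear combinations of the $U_g$ with $g$ \emph{isometric}. Together with the Euler operator $D$ it forms a spectral triple. Their main result, \cite[Theorem 4]{SS1}, computes its Connes--Moscovici cocycle, and hence the index of $D$ twisted by a projection, as a sum over all conjugacy classes with a fixed point. Isometry is indispensable for this spectral triple, see Remark~\ref{rem-triple}. The symbol extension of the operators \eqref{eq-op}, however, is finitely summable for every $G$, and we work with it instead.

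Our first result, Theorem~\ref{th-cocycle}, gives an explicit cocycle for the Chern--Connes character of this extension, for finite sums over the whole affine symplectic group.

Our second result, Theorem~\ref{th-index}, is the local index formula. It holds for every $G$ and every elliptic operator \eqref{eq-op}. The symbol and its inverse may be infinite series, provided they remain summable after multiplication by any power of the matrix norm of $g$. The formula is a sum of integrals over the fixed spheres of the elements of \emph{finite order}. For twisted Euler operators it reduces to the index formula of \cite{SS1}, now valid for infinite series and without the classes of infinite order (Corollary~\ref{cor-euler}).

Finally, we determine how far the decay condition can be relaxed. Every symbol that is invertible in the $\ell^1$ crossed product of the continuous functions on the sphere is stably homotopic to one covered by the formula. For groups with the Haagerup property, in particular for amenable groups, the same holds for the $C^*$-crossed product (Theorem~\ref{th-cont}). One might hope that the formula holds for all $C^*$-invertible symbols whenever its right hand side makes sense. This is false, even for finite sums and orthogonal matrices (Proposition~\ref{prop-T}).

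The proof does not use Getzler's calculus. We differentiate \eqref{eq-op} in two ways, along the symbols and along the translation parts of the group elements, and record the results in two independent copies of the exterior algebra. When the copies are identified, the total differential becomes inner, with the symplectic form as its curvature. A transgression then replaces the operator trace by a cocycle whose boundary is given by Stokes' theorem. Only the symplectic structure enters this computation.

\subsection*{Historical notes and relation to previous work}
For trivial $G$ our formula is that of Fedosov and H\"ormander \cite[Section 19.3]{Hor}. Connes \cite{Con80} treated $n=1$ with a lattice of translations. Besides \cite{SS1}, the closest result is the index theorem of Savin and Schrohe \cite{SS2} for subgroups of $U(n)$ of polynomial growth, without translations. The smooth symbols used there belong to our algebra. Residues and trace expansions for $\C^n\rtimes U(n)$ were obtained in \cite{SS3}. For non-isometric actions on closed manifolds see Perrot \cite{Per}, Perrot and Rodsphon \cite{PR}, Gorokhovsky, de Kleijn and Nest \cite{GKN}, and \cite{SS4}. In the last paper the contributions of elements of infinite order are shown to vanish under a condition on the group.

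Several of our tools are borrowed. The differential along the translation parts and the Berezin integral are taken from \cite{SS1}. Trading the operator trace for a cocycle of top degree by means of inner derivations is an idea of Elliott, Natsume and Nest \cite{ENN}. The transgression cochain is of the type used by Getzler and Szenes \cite{GS}. Elements of infinite order are removed by the method of Burghelea \cite{Bur} and Eckmann \cite{Eck} for finite sums, and by a case of the $\ell^1$ Bass conjecture for infinite sums. A proof of that conjecture for all groups has been announced in \cite{OAI}. We do not use it, and deduce the case we need from theorems of Lafforgue \cite{Laf} and of Berrick, Chatterji and Mislin \cite{BCM}. Weights defined by non-unitary representations, as in Section~\ref{sec-cont}, occur in the work of Gomez Aparicio \cite{GA}.

\subsection*{Structure of the article}
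Sections~\ref{sec-mp} and~\ref{sec-shubin} introduce the group and the operator algebras. The main results are stated and proved in Section~\ref{sec-main}, except for a vanishing statement that is postponed to Section~\ref{sec-inf}. Section~\ref{sec-appl} contains applications and the counterexample. Continuous symbols are treated in Section~\ref{sec-cont}.

\section{The Affine Metaplectic Group}\label{sec-mp}

\subsection*{Affine canonical transformations and their quantization.}
Let $V=T^*\R^n$ with coordinates $v=(x,p)$ and symplectic form $\omega=\sum dx_j\wedge dp_j$. We identify $V$ with $\C^n$ via $p+ix$. The group $\bG=V\rtimes\Sp(n)$ consists of the maps $g(v)=\ell_gv+z_g$ with $\ell_g$ linear and symplectic. We give it the discrete topology and the submultiplicative weight
$$|g|=\|\ell_g\|+|z_g|.$$
It acts on functions and forms by $g\cdot u=(g^{-1})^*u$.

Let $\op(f)$ be the Weyl quantization of $f$. For each $g\in\bG$ there is a unitary operator $U_g$ on $L^2(\R^n)$, unique up to a phase, with
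$$U_g\op(f)U_g^{-1}=\op(g\cdot f),$$
see \cite[Theorem 18.5.9]{Hor}. We fix the phases once and for all. For $\ell_g\in U(n)$ we take $U_g=T_{z_g}R_{\ell_g}$, as in \cite{SS1}. Here $T_{(a,k)}u(x)=e^{ikx-iak/2}u(x-a)$, and $R_\ell$ is the quantization of $\ell$ that fixes $e^{-|x|^2/2}$.

For $z=(a,k)\in V$ put $\kappa(z)=\omega(z,\cdot)=a\,dp-k\,dx$. Then
\begin{equation}\label{eq-kappa}
\kappa(z_{gh})=\kappa(z_g)+g\cdot\kappa(z_h).
\end{equation}

\subsection*{Elements of finite order.}
\begin{lemma}\label{lem-normal}
Let $g\in\bG$ have order $q<\infty$. Then $g=hg_0h^{-1}$ with $|h|\le c_q|g|^q$ and
$$g_0=\diag(e^{i\varphi_1},\dots,e^{i\varphi_{n-m}},1,\dots,1)\in U(n),\qquad 0<\varphi_j<2\pi .$$
\end{lemma}

\begin{proof}
The point $v_0=q^{-1}\sum_{j<q}g^j(0)$ is fixed by $g$, and $|v_0|\le|g|^q$. The form $M=\sum_{j<q}(\ell_g^j)^t\ell_g^j$ is $\ell_g$-invariant, and $1\le M\le q|g|^{2q}$. By Williamson's theorem, $s^tMs=N=\diag(\nu,\nu)$ for some symplectic $s$. Here the $\pm i\nu_j$ are the eigenvalues of $JM$, where $J$ is the complex structure. Hence $\|s\|^2\le\|N\|\le\|M\|$. The matrix $s^{-1}\ell_gs$ preserves $\omega$ and $N$. It therefore commutes with $JN$, with $N=(-(JN)^2)^{1/2}$, and with $J$. So it is unitary, and we diagonalize it in $U(n)$.
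\end{proof}

It follows that $V_g=\ker(\ell_g-1)$ is a symplectic subspace of dimension $2m=2m(g)$. We orient it by $\omega^m$. Since $z_g=v_0-\ell_gv_0$, we have
\begin{equation}\label{eq-vanish}
\kappa(z_g)|_{V_g}=0.
\end{equation}
Write $U_g=\mu U_hU_{g_0}U_h^{-1}$ with $|\mu|=1$, and define
$$
\chi(g)=\mu\prod_{j=1}^{n-m}\frac1{1-e^{-i\varphi_j}},\qquad
\Ga=\exp\Big(-\frac i4\sum_{j=1}^{n-m}\cot\frac{\varphi_j}2\,(\partial_{x_j}^2+\partial_{p_j}^2)\Big).
$$
By Mehler's formula, the Weyl symbol of $\exp(-\frac s2(x^2-\partial_x^2))$ is equal to $\cosh(s/2)^{-1}\exp(-\tanh(s/2)(x^2+p^2))$. Letting $s\to i\varphi_j$, we obtain for $f\in\mathcal S(V)$
\begin{equation}\label{eq-mehler}
\Tr(\op(f)U_g)=\frac{\chi(g)}{(2\pi)^m}\int_{V_{g_0}}\Ga(f\circ h)\,\frac{\omega^m}{m!}.
\end{equation}
Replacing $f$ by $f(\epsilon\,\cdot)$ and letting $\epsilon\to0$ shows that $\chi(g)$ does not depend on $h$ and $g_0$. If $\ell_g$ is unitary, with orthonormal eigenvectors $e_j$ for the eigenvalues $e^{i\varphi_j}$, then the product formula for the $T_z$ gives
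\begin{equation}\label{eq-chi}
\chi(g)=\chi(\ell_g)\prod_{j=1}^{n-m}e^{\frac i4|(z_g,e_j)|^2\cot(\varphi_j/2)}.
\end{equation}

\section{Shubin Type Operators and the Symbol Extension}\label{sec-shubin}

\subsection*{Symbols and forms.}
Let $S^\mu$ be the Fr\'echet space of functions on $V$ with $|\partial^\alpha f(v)|\le c_\alpha(1+|v|)^{\mu-|\alpha|}$ for all $\alpha$. The operator $\op(f)$ is bounded for $\mu=0$, compact for $\mu<0$ and of trace class for $\mu<-2n$, see \cite[Chapter IV]{Shu}. Define $\#$ by $\op(f\#f')=\op(f)\op(f')$. By \cite[Sections 18.4, 18.5]{Hor}, the maps
\begin{equation}\label{eq-calc}
\begin{aligned}
S^\mu\times S^\nu&\to S^{\mu+\nu-2},&(f,f')&\mapsto f\#f'-ff',\\
S^\mu&\to S^{\mu-2},&f&\mapsto\Ga f-f
\end{aligned}
\end{equation}
are continuous. On bounded sets they are also continuous for locally uniform convergence of all derivatives, which we call local convergence. A differential form on $V$ has \emph{order} $\mu$ if its coefficients lie in $S^\mu$. We multiply such forms by combining $\#$ with the exterior product.

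Let $\pr:V\setminus0\to\Sph=(V\setminus0)/\R_+$ be the projection to the sphere. The group $\bG$ acts on $\Sph$ through the linear parts. Fix a smooth radial function $\rho$ that vanishes near $0$ and equals $1$ near infinity. Let $\F^j$ be the Fr\'echet space of $j$-forms
$$u=\rho\,\pr^*\sigma(u)+u',\qquad\sigma(u)\in\Omega^j(\Sph),\quad u'\text{ of order }-j-1.$$
These forms have order $-j$, and $\F^0$ contains all classical symbols of order zero. By \eqref{eq-calc}, $\F=\bigoplus\F^j$ is a differential graded algebra under $\#$ and the exterior differential $d$. The map $\sigma:\F\to\Omega^*(\Sph)$ is a surjective $\bG$-equivariant homomorphism. By the chain rule and Peetre's inequality, every seminorm of $g\cdot u$ is bounded by a power of $|g|$ times a seminorm of $u$. The same is true in $S^\mu$ and in $\Omega^*(\Sph)$.

\subsection*{Crossed products.}
Let $G$ be any subgroup of $\bG$. For an algebra $E$ as above, $E\rtimes G$ denotes the algebra of formal series $y=\sum_{g\in G}y(g)U_g$ such that
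$$\sum_g|g|^N\|y(g)\|<\infty\quad\text{for all $N$ and all seminorms on $E$}.$$
The $U_g$ are multiplied as operators, and $U_gu=(g\cdot u)U_g$. We put
$$
\A=\C\rtimes G,\quad\E=\F^0\rtimes G,\quad\B=C^\infty(\Sph)\rtimes G,\quad\J=S^{-2n-3}\rtimes G.
$$
The subscript ``fin'' indicates finite sums. The algebra $\E$ acts on $L^2(\R^n)$ by the operators \eqref{eq-op}, and $\A$ is a subalgebra of both $\E$ and $\B$. In the \emph{symbol extension}
$$0\longrightarrow\ker\sigma\longrightarrow\E\stackrel\sigma\longrightarrow\B\longrightarrow0$$
the ideal acts by compact operators, and $(\ker\sigma)^{2n+3}\subset\J$. On $\J$ the operator trace is the absolutely convergent sum of the traces
$$\Tr_C(y)=\sum_{g\in C}\Tr\big(\op(y(g))U_g\big),$$
where $C$ runs over the conjugacy classes of $G$.

\subsection*{Ellipticity and the Chern--Connes character.}
Let $P_0,P_1\in\Mat_N(\A)$ be idempotents and let $A\in P_1\Mat_N(\E)P_0$ have symbol $a$. We call $A$ \emph{elliptic} if there is an element $a^{-1}\in P_0\Mat_N(\B)P_1$ with $a^{-1}a=P_0$ and $aa^{-1}=P_1$. Then $A:\im P_0\to\im P_1$ is a Fredholm operator.

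For the cohomological statement we use finite sums. Periodic cyclic cohomology satisfies excision \cite{CQ} and vanishes on nilpotent algebras. Hence the restriction $HP^0(\ker\sigma_\fin)\to HP^0(\J_\fin)$ is bijective. The \emph{Chern--Connes character} of the extension is
$$\ch(\E_\fin)=\partial[\Tr]\in HP^1(\B_\fin),$$
see \cite{Nis2}. The boundary map is computed as follows: if $\phi$ is an even cochain on $\E_\fin$ and $(b+B)\phi=\sigma^*\psi$, then $\partial[\phi|_{\ker\sigma}]=[\psi]$.

\section{The Local Index Formula}\label{sec-main}

\subsection*{Noncommutative differential forms.}
Let $\Lambda'$ be a second copy of the complexified exterior algebra of $V^*$, with generators $dx_j',dp_j'$. It contains copies $\omega'$ and $\kappa'(z)$ of $\omega$ and $\kappa(z)$, and $\bG$ acts on it through the linear parts. Using graded tensor products, we put
$$
\Omega=(\F\otimes\Lambda')\rtimes G,\qquad\Omega_\Sph=(\Omega^*(\Sph)\otimes\Lambda')\rtimes G,
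$$
and define on both algebras
$$\bd(uU_g)=\big(du-i\kappa'(z_g)\wedge u\big)U_g.$$
Then $\bd^2=0$, and $\bd$ is a graded derivation by \eqref{eq-kappa}. The map $\sigma:\Omega\to\Omega_\Sph$ commutes with $\bd$.

For $g$ of finite order, the Berezin integral $\int^B_{V_g}:\Lambda'\to\C$ restricts a form to $V_g$ and takes the coefficient of $\omega'^m/m!$. Let $\Sph_g\subset\Sph$ be the sphere of $V_g$ with the boundary orientation. It is empty if $m=0$. For a conjugacy class $C$ of elements of finite order and $y\in\Omega_\Sph$ we define
\begin{equation}\label{eq-int}
\int_Cy=\sum_{g\in C}\frac{\chi(g)}{(2\pi)^m}\int_{\Sph_g}\int^B_{V_g}y(g)\wedge e^{i\omega'}.
\end{equation}
The series converges absolutely by Lemma~\ref{lem-normal}.

For an idempotent matrix $P$ put $\ch P=\tr\big(Pe^{-\bd P\,\bd P}\big)$. For an elliptic symbol $a$ we introduce the Chern--Simons form
\begin{equation}\label{eq-cs}
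\begin{gathered}
\cs(a)=-\int_0^1\tr(\theta e^{-F_t})\,dt,\qquad\theta=a^{-1}(\bd a)P_0,\\
F_t=P_0\,\bd P_0\,\bd P_0+tP_0(\bd\theta)P_0+t^2\theta^2.
\end{gathered}
\end{equation}
If $P_0=P_1=1$, then $F_t=(t^2-t)\theta^2$, and
\begin{equation}\label{eq-cs1}
\cs(a)=-\sum_{k\ge0}\frac{k!}{(2k+1)!}\tr(a^{-1}\bd a)^{2k+1}.
\end{equation}

\subsection*{Main results.}
In both theorems, $G$ is an arbitrary subgroup of $\bG$, for instance $\bG$ itself, and $C$ runs over its conjugacy classes of elements of finite order.

\begin{theorem}\label{th-cocycle}
The class $\ch(\E_\fin)$ is represented by $(\psi_1,\psi_3,\dots,\psi_{4n-1})$, where $\psi_k$ is the cyclic cocycle
$$\psi_k(a_0,\dots,a_k)=\frac1{k!}\sum_C\int_Ca_0\,\bd a_1\cdots\bd a_k.$$
Explicitly, let $a_j=f_jU_{g_j}$ and $U_{g_0}\cdots U_{g_k}=e^{i\varepsilon}U_g$. If $g$ has infinite order, then $\psi_k(a_0,\dots,a_k)=0$. Otherwise
$$
\psi_k(a_0,\dots,a_k)=\frac{e^{i\varepsilon}\chi(g)}{k!\,(2\pi)^{m(g)}}\int_{\Sph_g}\int^B_{V_g}f_0\,\alpha_1\wedge\dots\wedge\alpha_k\wedge e^{i\omega'},
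$$
where $\alpha_j=(g_0\cdots g_{j-1})\cdot\big(df_j-if_j\kappa'(z_{g_j})\big)$.
\end{theorem}

\begin{theorem}\label{th-index}
Let $A:\im P_0\to\im P_1$ be elliptic with symbol $a$. Then
\begin{equation}\label{eq-index}
\ind A=\sum_{C:\,m>0}\ \int_C\cs(a)+\sum_{C:\,m=0}\ \sum_{g\in C}\chi(g)\tr\big(P_0(g)-P_1(g)\big),
\end{equation}
and the sums over $C$ converge absolutely.
\end{theorem}

\subsection*{Proof of Theorems~\ref{th-cocycle} and~\ref{th-index}.}
In Step 1 we construct a trace on $\Omega$ whose boundary is $\int_C$. In Step 2 we compare it with $\Tr_C$. Steps 3 and 4 deduce the two theorems. Throughout Steps 1 and 2, $C$ is a fixed class of elements of finite order.

\subsection*{Step 1. A graded trace and Stokes' formula.}
Let $g=hg_0h^{-1}$ be as in Lemma~\ref{lem-normal}. For $u\in\F^{2m}$ put
$$I_g(u)=\frac{\chi(g)}{(2\pi)^m}\int_{V_{g_0}}\Ga(h^*u),$$
where $\Ga$ acts on the coefficients. On forms of other degrees we let $I_g=0$.

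The integral converges absolutely. Indeed, let $w=h^*u$ and $m>0$. The form $\Ga w-w$ has order $-2m-2$. The pull-back of $w$ to $V_{g_0}$ has order $-2m-1$, because $\sigma(w)$ vanishes on the $(2m-1)$-dimensional sphere $\Sph_{g_0}$. For $m=0$ the integral is an evaluation at the origin. For each $q$ there are only finitely many $g_0$ of order $q$. Lemma~\ref{lem-normal} therefore gives $|I_g(u)|\le|g|^N\|u\|$, where $N$ and the seminorm depend only on the order of $g$.

If $u$ has Schwartz coefficients, then \eqref{eq-mehler} says that
\begin{equation}\label{eq-Itr}
I_g(u)=\Tr(\op([u]_g)U_g),\quad\text{where }u(v)|_{V_g}=[u]_g(v)\,\frac{\omega^m}{m!}\Big|_{V_g}\text{ for }v\in V.
\end{equation}
By approximation this remains true for $u$ of order $<-2n$.

\begin{lemma}\label{lem-cut}
Let $u\in\F^{2m}$ and let $u_r$ be a sequence of Schwartz forms converging locally to $u$. Suppose that $u_r-\vartheta_ru$ is bounded in $S^{-2m-1}$ for a bounded sequence $\vartheta_r\in S^0$. Then $I_g(u_r)\to I_g(u)$.
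\end{lemma}

\begin{proof}
The hypotheses are invariant under $h^*$, so we may assume $h=1$. By \eqref{eq-calc}, $\Ga u_r\to\Ga u$ locally, and $\Ga u_r-\vartheta_ru$ is bounded in $S^{-2m-1}$. The pull-back of $u$ to $V_g$ is integrable, so dominated convergence applies.
\end{proof}

Taking $u_r=\vartheta(\cdot/r)u$, with $\vartheta\in C_c^\infty(V)$ equal to $1$ near $0$, we see that $I_g$ does not depend on $h$. We now define a continuous functional on $\Omega$ by
$$\tau_C(y)=\sum_{g\in C}I_g\Big(\int^B_{V_g}y(g)\wedge e^{i\omega'}\Big).$$

\begin{lemma}\label{lem-stokes}
The functional $\tau_C$ is a graded trace, and $\tau_C(\bd y)=\int_C\sigma(y)$. The functional $\int_C$ is a closed graded trace on $\Omega_\Sph$.
\end{lemma}

\begin{proof}
It suffices to consider monomials $y=uU_g$ and $y'=u'U_k$ with $gk\in C$. The map $\ell_k$ takes $V_{gk}$ symplectically onto $V_{kg}$, and $\ell_{kg}$ is the identity on $V_{kg}$. For constant forms $\alpha,\alpha'$, primed or not, the top coefficient of $\alpha\wedge g\cdot\alpha'$ on $V_{gk}$ is therefore equal to that of $k\cdot\alpha\wedge\alpha'$ on $V_{kg}$. If $u$ has Schwartz coefficients, then this fact, \eqref{eq-Itr} and the cyclicity of $\Tr$ give
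$$\tau_C(yy')=(-1)^{\deg y\deg y'}\tau_C(y'y).$$
In general we replace $u$ by $\vartheta_ru$ with $\vartheta_r=\vartheta(\cdot/r)$. Only the components of unprimed degree $2m$ matter. By \eqref{eq-calc}, the corresponding components of
$$(\vartheta_ru)\#(g\cdot u')-\vartheta_r\big(u\#(g\cdot u')\big),\qquad u'\#\big(k\cdot(\vartheta_ru)\big)-(k\cdot\vartheta_r)\big(u'\#(k\cdot u)\big)$$
are bounded in $S^{-2m-2}$. So Lemma~\ref{lem-cut} allows us to pass to the limit on both sides.

The term $\kappa'(z_g)\wedge u$ does not contribute to $\tau_C(\bd y)$, by \eqref{eq-vanish}. For $w\in\F^{2m-1}$, the form $\Ga w-\rho\pr^*\sigma(w)$ has order $-2m$, and $\Ga$ commutes with $d$. Stokes' theorem on large balls in $V_{g_0}$, applied to $w=h^*u$, gives
$$I_g(du)=\chi(g)(2\pi)^{-m}\int_{\Sph_g}\sigma(u),\qquad u\in\F^{2m-1}.$$
This proves the second statement. The last one follows, since $\sigma$ is surjective and $\bd$ maps graded commutators to sums of graded commutators.
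\end{proof}

For even $k$ define cochains on $\E$ by
$$\phi_{C,k}(A_0,\dots,A_k)=\frac1{k!}\,\tau_C(A_0\,\bd A_1\cdots\bd A_k).$$
They vanish for $k>4n$. By Lemma~\ref{lem-stokes},
\begin{equation}\label{eq-bB}
b\phi_{C,k}=0,\qquad B\phi_{C,k+2}(A_0,\dots,A_{k+1})=\frac1{(k+1)!}\int_C\sigma(A_0\,\bd A_1\cdots\bd A_{k+1}).
\end{equation}
In particular, $\phi_C=(\phi_{C,k})$ is a cocycle on $\ker\sigma$.

\subsection*{Step 2. Comparison with the operator trace.}
\begin{proposition}\label{prop-trans}
On $\J$, the cocycles $\phi_C$ and $\Tr_C$ differ by the $(b+B)$-coboundary of a cochain with components of degree $<4n$.
\end{proposition}

\begin{proof}
We enlarge $\Omega$ by admitting forms of arbitrary order. By \eqref{eq-Itr}, $\tau_C$ is defined on the elements of order $<-2n$, and it vanishes on the graded commutator of two elements whose orders add up to less than $-2n$. Every expression below contains a factor of order $-2n-3$ and at most two factors of order one.

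Let $L=i\sum_j(p_j\,dx_j-x_j\,dp_j)$. The canonical commutation relations give $[L,u]=du$ for every form $u$, where the bracket is the graded commutator. Moreover, $g\cdot L=L+i\kappa(z_g)$. Hence
$$L^2=-i\omega,\qquad[L,uU_g]=\big(du-i\kappa(z_g)\wedge u\big)U_g.$$
Thus $\bd=[L,\cdot]+\delta$, where $\delta$ is the derivation
$$\delta(uU_g)=i\big(\kappa(z_g)-\kappa'(z_g)\big)\wedge uU_g.$$
For $0\le t\le1$ put
$$\bd_t=\delta+t[L,\cdot],\qquad\tau_t(y)=\tau_C\big(ye^{i(t^2-1)\omega}\big).$$
We have $\delta^2=0$ and $\delta L=0$, and $\omega$ is central. Therefore $\bd_t^2=0$ and $\bd_tL=-2it\omega$. By \eqref{eq-vanish} and the trace property, $\tau_t\circ\bd_t=0$.

For $A_j\in\J$, where $A_0$ may be the adjoined unit if $k>0$, define
\begin{align*}
\phi^t_k&=\frac1{k!}\,\tau_t(A_0\,\bd_tA_1\cdots\bd_tA_k),&&k\text{ even},\\
\eta^t_k&=\frac1{(k+1)!}\sum_{j=0}^k(-1)^j\tau_t(A_0\,\bd_tA_1\cdots\bd_tA_j\;L\;\bd_tA_{j+1}\cdots\bd_tA_k),&&k\text{ odd}.
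\end{align*}
Let $k$ be even. By the Leibniz rule, the sum defining $b\eta^t_{k-1}$ telescopes on either side of $L$. This leaves
$$b\eta^t_{k-1}=-\frac1{k!}\sum_{j=1}^k\tau_t(A_0\,\bd_tA_1\cdots[L,A_j]\cdots\bd_tA_k).$$
Moving $L$ to the front and then using $\tau_t\circ\bd_t=0$, we find
\begin{align*}
B\eta^t_{k+1}&=\frac1{(k+1)!}\sum_{j=0}^k\tau_t(L\,\bd_tA_j\cdots\bd_tA_k\,\bd_tA_0\cdots\bd_tA_{j-1})\\
&=-\frac{2it}{k!}\,\tau_t(\omega A_0\,\bd_tA_1\cdots\bd_tA_k).
\end{align*}
Consequently $\frac d{dt}\phi^t=-(b+B)\eta^t$.

Clearly $\phi^1=\phi_C$. To compute $\phi^0$, fix $g\in C$. In the exterior algebra of $V_g^*\oplus V_g^*$, let $\mathcal I$ be the ideal generated by the differences $l-l'$ with $l\in V_g^*$. It has $2m$ odd generators, so $\mathcal I^{2m+1}=0$. It contains $\omega'-\omega$. The coefficient of $U_g$ in $A_0\,\delta A_1\cdots\delta A_{2k}$ has degree $2k$ and lies in $\mathcal I^{2k}$. To reach the top degree $4m$, it has to be multiplied by the term $(\omega'-\omega)^{2m-k}$ of $e^{i(\omega'-\omega)}$. The product lies in $\mathcal I^{2m+k}$, so $\phi^0_{2k}=0$ for $k>0$. The top coefficient of $e^{i(\omega'-\omega)}$ is $i^m(-i)^m=1$. Hence $\phi^0_0=\Tr_C$ by \eqref{eq-Itr}. Integration over $t$ completes the proof.
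\end{proof}

\subsection*{Step 3. The Chern--Connes character.}
Let $\Tr_\infty$ be the sum of the $\Tr_C$ over all classes of elements of infinite order. The following statement is proved in Section~\ref{sec-inf}.

\begin{proposition}\label{prop-inf}
\textup{(a)} The class of $\Tr_\infty$ in $HP^0(\J_\fin)$ is zero.

\textup{(b)} The trace $\Tr_\infty$ vanishes on $K_0(\J)$.
\end{proposition}

On finite sums, the cochains of Steps 1 and 2 can be summed over all $C$. Propositions~\ref{prop-trans} and~\ref{prop-inf}(a) show that $[\Tr]$ is represented by the restriction of $\phi=\sum_C\phi_C$. By \eqref{eq-bB}, $(b+B)\phi=\sigma^*\psi$. Each $\psi_k$ is a cyclic cocycle by Lemma~\ref{lem-stokes}. This proves Theorem~\ref{th-cocycle}.

\subsection*{Step 4. The index.}
Let $X,Y$ be matrices over $\E$ such that $YX=P'$ and $XY=P$ are idempotents, $XP'=X$ and $P'Y=Y$. On the range of $P'$ we have the connections $P'\bd$ and $Y\bd X$. They differ by $Y(\bd X)P'$, and the second has curvature $Y\,\bd P\,\bd P\,X$. Define $\cs(X)$ by \eqref{eq-cs}, with $X,Y,P'$ in place of $a,a^{-1},P_0$. Then $F_t$ is the curvature along the segment joining the two connections. The Chern--Weil transgression gives $\ch P-\ch P'=\bd\cs(X)$ modulo graded commutators. By Lemma~\ref{lem-stokes},
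\begin{equation}\label{eq-CW}
\tau_C(\ch P)-\tau_C(\ch P')=\int_C\sigma(\cs(X)).
\end{equation}
The right hand side vanishes if $\sigma(X)$ and $\sigma(Y)$ have entries in $\A$, since $\sigma(\cs(X))$ then has degree zero on $\Sph$. For the same reason, an idempotent $P$ over $\A$ satisfies
\begin{equation}\label{eq-const}
\tau_C(\ch P)=\begin{cases}0,&m>0,\\ \sum_{g\in C}\chi(g)\tr P(g),&m=0.\end{cases}
\end{equation}

Now let $A$ be elliptic. A lift of $a^{-1}$ and a finite Neumann series give $A'\in P_0\Mat_N(\E)P_1$ such that $S_0=P_0-A'A$ and $S_1=P_1-AA'$ have entries in $\J$. Put
$$X=\begin{pmatrix}S_0\\A\end{pmatrix},\quad Y=\big(S_0,\ (P_0+S_0)A'\big),\quad P=XY,\quad Q=\begin{pmatrix}0&0\\0&P_1\end{pmatrix}.$$
Then $YX=P_0$. The matrix $P-Q$ has entries in $\J$, and its diagonal blocks are $S_0^2$ and $-S_1^2$. Hence $\ind A=\Tr(P-Q)$.

To obtain a class in $K_0(\J)$, we conjugate by the involution
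$$Z=\begin{pmatrix}Q&1-Q\\1-Q&Q\end{pmatrix}.$$
It takes $Q\oplus(1-Q)$ to the scalar idempotent $P_*=1\oplus0$. Let $\tilde P=Z(P\oplus(1-Q))Z$. Then $[\tilde P]-[P_*]\in K_0(\J)$, and
$$\ind A=\Tr(\tilde P-P_*)=\sum_C\Tr_C(\tilde P-P_*).$$
The sum converges absolutely, and by Proposition~\ref{prop-inf}(b) we may omit the classes of infinite order. For the other classes we pair Proposition~\ref{prop-trans} with $[\tilde P]-[P_*]$ and apply \eqref{eq-CW} twice:
\begin{align*}
\Tr_C(\tilde P-P_*)&=\tau_C(\ch\tilde P-\ch P_*)=\tau_C(\ch P-\ch Q)\\
&=\int_C\cs(a)+\tau_C(\ch P_0-\ch P_1).
\end{align*}
The second equality holds because $Z$ and $\sigma(P)=Q$ have entries in $\A$. The third holds because $\sigma(Y(\bd X)P_0)=a^{-1}(\bd a)P_0$. Together with \eqref{eq-const}, this proves Theorem~\ref{th-index}.\qed

\begin{remark}\label{rem-infinite}
Theorem~\ref{th-index} also holds if $P_0=P_1=1$ and $A$, $a^{-1}$ are infinite matrices $1+(y_{jk})_{j,k\ge1}$ whose entries $y_{jk}$ decrease rapidly in $j,k$ in every seminorm. The operator then acts on $L^2(\R^n)\otimes\ell^2$. With the convention $\tr1=0$ the proof is unchanged, since all sums over matrix indices converge absolutely.
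\end{remark}

\section{Applications}\label{sec-appl}

\subsection*{The Euler operator.}
Let $G\subset\C^n\rtimes U(n)$. The Euler operator $D$ of \cite{SS1} maps even forms on $\R^n$ to odd forms. It is elliptic, and it intertwines the actions $\lambda^\pm(\ell)R_\ell$ of $U(n)$, where $\lambda^\pm$ are the natural representations on $\Lambda^{ev}\C^n$ and $\Lambda^{odd}\C^n$. It is surjective, and its kernel is spanned by the invariant function $e^{-|x|^2/2}$. Let $\beta$ be its principal symbol on the unit sphere, and put $\pi^\pm(U_g)=\lambda^\pm(\ell_g)U_g$. Then $\beta\pi^+(y)=\pi^-(y)\beta$ for $y\in\A$.

For an idempotent $P\in\Mat_N(\A)$ let
$$D_P=\pi^-(P)\op(\rho\beta)\pi^+(P):\im\pi^+(P)\longrightarrow\im\pi^-(P).$$
If the entries of $P$ are finite sums, then $\ind D_P$ is the pairing of $[P]$ with the spectral triple of \cite{SS1}.

\begin{corollary}\label{cor-euler}
With the notation of \eqref{eq-chi} and the sum over the classes of finite order,
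$$
\ind D_P=\sum_C\sum_{g\in C}\ i^{-m}\prod_{j=1}^{n-m}e^{\frac i4|(z_g,e_j)|^2\cot(\varphi_j/2)}\int^B_{V_g}(\ch P)(g)\wedge e^{i\omega'}.
$$
\end{corollary}

\begin{proof}
Here $P_0=\pi^+(P)$ and $a=\beta P_0$. The form $\xi=\beta^{-1}d\beta$ commutes with $P_0$ and anticommutes with $\bd P_0$. Hence $\theta=\xi P_0$ and $F_t=P_0\,\bd P_0\,\bd P_0+(t^2-t)\xi^2P_0$. It follows that
$$\cs(a)(g)=\tr\big(\Xi\lambda^+(\ell_g)\big)\wedge(\ch P)(g),\qquad\Xi=-\sum_k\frac{k!}{(2k+1)!}\,\xi^{2k+1}.$$
Thus \eqref{eq-index} becomes
$$\ind D_P=\sum_C\sum_{g\in C}\chi(g)c(\ell_g)\,i^{-m}\int^B_{V_g}(\ch P)(g)\wedge e^{i\omega'},$$
where $c(\ell)=(i/2\pi)^m\int_{\Sph_\ell}\tr(\Xi\lambda^+(\ell))$ for $m>0$, and $c(\ell)=\tr\lambda^+(\ell)-\tr\lambda^-(\ell)$ for $m=0$.

To find $c(\ell)$, we apply this identity to the finite group $G$ generated by $\ell$ and to $P=(\#G)^{-1}\sum_g\nu(g)U_g$, where $\nu$ is a character. The index is $1$ if $\nu$ is trivial and $0$ otherwise. Fourier inversion gives $\chi(\ell)c(\ell)=1$, and it remains to use \eqref{eq-chi}.
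\end{proof}

In \cite{SS1} the differential is defined with $\kappa$ in place of $-i\kappa'$, and $V_g$ is oriented by $(-\omega)^m$. In these conventions, the term of degree $2k$ above is the pairing of $P$ with the component $\Psi_{2k}$ in \cite[Theorem 4]{SS1}, restricted to the classes of finite order. The corollary applies in particular to smooth noncommutative tori with dense lattices and to smooth toric orbifolds.

\begin{remark}\label{rem-triple}
The spectral triple of \cite{SS1} does not extend to any non-isometric $g$. Suppose that $[D,\lambda U_g]$ is bounded for some invertible matrix $\lambda$, with $D$ now acting on all forms. Then the principal symbols of $D$ at $v$ and at $\ell_g^{-1}v$ are conjugate. Their squares are $|v|^2/2$ and $|\ell_g^{-1}v|^2/2$, so $\ell_g$ is orthogonal.
\end{remark}

\subsection*{Operators on $\R$.}
For $n=1$, every $g\ne1$ of finite order has $m(g)=0$. Theorem~\ref{th-index} and \eqref{eq-cs1} give the following formula. It applies, for example, to $\Z^2\rtimes\SL_2(\Z)$ and to the affine group of the line.

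\begin{corollary}
Let $G\subset\R^2\rtimes\SL_2(\R)$ be any subgroup and let $A\in\Mat_N(\E)$ have invertible symbol $a$. Then
$$\ind A=\frac1{2\pi i}\int_\Sph\tr(a^{-1}da)(1)-\frac1{12\pi}\int_\Sph\int^B_V\tr\big((a^{-1}\bd a)^3\big)(1),$$
where $y(1)$ is the coefficient at the identity of $G$.
\end{corollary}

\subsection*{A counterexample for Kazhdan groups.}
Let $\W$ be the completion of $\B$ in the norm $\sum_g\sup|a(g)|$, and let $\W^*$ be its enveloping $C^*$-algebra. The latter is the maximal twisted crossed product of $C(\Sph)$ by $G$. It maps to the Calkin algebra, so operators whose symbol is invertible over $\W^*$ are Fredholm.

Suppose that $G\subset SO(n)$ is torsion-free. For $P_0=P_1=1$ the right hand side of \eqref{eq-index} is then
\begin{equation}\label{eq-rhs}
-\Big(\frac i{2\pi}\Big)^n\frac{(n-1)!}{(2n-1)!}\int_\Sph\tr\big((a^{-1}da)^{2n-1}\big)(1).
\end{equation}
Since the action is isometric, forms act by exterior multiplication as elements of the $C^*$-algebra $C(\Sph,\operatorname{End}\Lambda T^*\Sph)\rtimes_rG$. So \eqref{eq-rhs} is defined as soon as $a$ is smooth and invertible over $\W^*$. It is bounded by a constant times $(\|a^{-1}\|_r\|da\|_r)^{2n-1}$, where $\|\cdot\|_r$ is the norm of the reduced crossed product.

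\begin{proposition}\label{prop-T}
For $n=5$ there are a torsion-free group $G\subset SO(5)$ and operators $A_k\in\Mat_{16}(\E_\fin)$ such that, for large $k$, the symbol of $A_k$ is invertible over $\W^*$ and $\ind A_k=1$, while \eqref{eq-rhs} tends to $0$ as $k\to\infty$.
\end{proposition}

\begin{proof}
The group $SO(5)$ has an infinite, finitely generated subgroup with property (T), see \cite{Mar}. By Selberg's lemma it has a torsion-free subgroup $G$ of finite index. Let $\Sigma$ be a finite symmetric generating set of $G$, and put $y=\frac12+\frac1{2\#\Sigma}\sum_{s\in\Sigma}U_s$. By property (T), $y^k$ converges in the maximal group $C^*$-algebra to the projection $\Pi$ onto the invariant vectors. Since $G$ is not amenable, $\|y\|_r<1$.

The Hodge star identifies $\lambda^+$ with $\lambda^-$ on $SO(5)$. So we may regard $\beta$ as an invertible matrix function, and both $\beta$ and $\op(\rho\beta)$ commute with $\pi^+(\A)$. Put
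$$A_k=1+(\op(\rho\beta)-1)\pi^+(y^k),\qquad a_k=1+(\beta-1)\pi^+(y^k).$$
Over $\W^*$, the symbols $a_k$ converge to the invertible element $1+(\beta-1)\pi^+(\Pi)$. The operators $A_k$ converge in norm to an operator which equals $\op(\rho\beta)$ on the invariant vectors and the identity on their complement. Its index is $1$, because the kernel of $D$ is invariant. On the other hand, $\|a_k-1\|_r\to0$ and $\|da_k\|_r\to0$.
\end{proof}

\section{Elements of Infinite Order}\label{sec-inf}

We regard $G$ as a subgroup of $\GL_d(\C)$, $d=2n+1$. For a group $\Gamma$ let $t_\infty$ be the trace on $\ell^1(\Gamma)$ that sums the coefficients at the elements of infinite order. Let $\mathcal L^1$ be the algebra of trace class operators. The map
$$\Delta:\J\longrightarrow\ell^1(G,\mathcal L^1),\qquad fU_g\longmapsto(\op(f)U_g)\otimes g,$$
is a homomorphism into the \emph{untwisted} convolution algebra, and
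\begin{equation}\label{eq-Delta}
\Tr_\infty=(\Tr\otimes t_\infty)\circ\Delta.
\end{equation}

\subsection*{Finite sums.}
\begin{proof}[Proof of Proposition~\ref{prop-inf}\textup{(a)}]
The cup product with a trace commutes with the periodicity operator $S$. By \eqref{eq-Delta}, it suffices to show that $S^kt_\infty=0$ in the cyclic cohomology of $\C\Gamma$, where $\Gamma=\GL_d(\C)$ and $k=d^2+1$.

By \cite{Bur,Nis1}, this cohomology is a product over the conjugacy classes. If $g$ has infinite order and centralizer $Z_g$, the corresponding factor is the group cohomology $H^*(Z_g/\langle g\rangle;\C)$. On it, $S$ is multiplication by the class $\epsilon_g\in H^2$ of the central extension $\langle g\rangle\to Z_g\to Z_g/\langle g\rangle$. We claim that $\epsilon_g^k=0$.

Suppose that $g$ has an eigenvalue that is not a root of unity. The determinant on the eigenspace is a homomorphism $Z_g\to\C^*$ that maps $g$ to an element of infinite order. Since $\C$ is divisible, there is then a homomorphism $Z_g\to\C$ with $g\mapsto1$. Hence $\epsilon_g=0$.

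Otherwise a power of $g$ is a nontrivial unipotent matrix. Then $\langle g\rangle\cong\Z$ is closed and discrete in the connected Lie group $Z_g$, and $\epsilon_g$ is the class of the extension of Lie groups
$$\R\longrightarrow(Z_g\times\R)/\Z\longrightarrow Z_g/\langle g\rangle.$$
The fiber is contractible, so there is a continuous section, and $\epsilon_g$ comes from continuous cohomology. By van Est's theorem \cite[Chapter IX]{BW}, this cohomology vanishes above the dimension of the group, which is at most $2d^2$.
\end{proof}

\subsection*{Results from Banach $KK$-theory.}
Let $\mathbf H$ be one of the groups $\Sp(n)$, $\SL_r(\R)$, $\SL_r(\Q_p)$. Kasparov \cite{Kas} and Kasparov and Skandalis \cite{KS} constructed an element $\gamma\in KK_{\mathbf H}(\C,\C)$ that factors through a proper $\mathbf H$-$C^*$-algebra $\mathcal P$. Let $\Gamma$ be a countable group, $w\ge1$ a submultiplicative weight on $\Gamma$, and $M$ a separable $\Gamma$-$C^*$-algebra. We use the following results of Lafforgue \cite{Laf}.
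\begin{itemize}
\item[(L1)] $M\mapsto K_*(\ell^1_w(\Gamma,M))$ is a functor on the equivariant Kasparov category, compatible with changes of weight. The assembly map into it is natural, and it is bijective for proper $M$. See \cite[Sections 1.5--1.7]{Laf}.
\item[(L2)] For every homomorphism $\Gamma\to\mathbf H$, the pull-back of $\gamma$ acts as the identity on $K_*(\ell^1_w(\Gamma,M))$. Indeed, there is a length function $l$ on $\mathbf H$ with $\gamma=1$ in $KK^{\rm ban}_{\mathbf H,sl}(\C,\C)$ for all $s>0$, see \cite[Chapters 2, 3]{Laf}. This property is preserved by pull-back, and it implies the assertion by \cite[Section 1.7]{Laf}.
\item[(L3)] A morphism of Banach algebras with dense range induces an isomorphism in $K$-theory if it preserves the spectral radius of all matrices over a dense subalgebra. See \cite[Section 1.7]{Laf}.
\end{itemize}
We also use \cite[Theorem 1.4]{BCM}: if the assembly map into $K_0(\ell^1(\Gamma))$ is surjective, then the Hattori--Stallings trace of every class in $K_0(\ell^1(\Gamma))$ is supported on elements of finite order.

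\subsection*{Infinite sums.}
\begin{proof}[Proof of Proposition~\ref{prop-inf}\textup{(b)}]
The algebra $\ell^1(G,\mathcal L^1)$ is the closure of the union of the matrix algebras over $\ell^1(\Gamma)$, where $\Gamma$ runs over the finitely generated subgroups of $G$. By \eqref{eq-Delta} and the continuity of $K_0$, it suffices to show that $t_\infty$ vanishes on $K_0(\ell^1(\Gamma))$ for every finitely generated $\Gamma\subset\GL_d(\C)$.

1. Consider first the group $\Lambda=\SL_r(\Z[1/q])$. It is discrete in the product $\SL_r(\R)\times\prod_{p|q}\SL_r(\Q_p)$. The product of the elements $\gamma$ of the factors therefore factors through a proper $\Lambda$-algebra, namely the tensor product of the algebras $\mathcal P$. By (L2) it acts as the identity on $K_0(\ell^1(\Lambda))$. By (L1) the assembly map is surjective. Hence $t_\infty$ vanishes on $K_0(\ell^1(\Lambda))$.

2. In general, $\Gamma\subset\GL_d(R)$ for a finitely generated $\Q$-algebra $R\subset\C$. By Noether normalization, $R$ is generated by some number $k$ of elements as a module over a polynomial ring $\Q[t_1,\dots,t_s]$. Every nonzero element of $R$ divides a nonzero polynomial. Specializing the $t_j$ to rational numbers, we therefore obtain homomorphisms from $R$ to number fields of degree at most $k$ that do not vanish on any prescribed finite set of nonzero elements. The orders of all $d\times d$ matrices of finite order over such fields divide a fixed integer $N$.

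Enumerate the elements $g_1,g_2,\dots$ of infinite order in $\Gamma$, and choose specializations $f_j$ with $f_j(g_i^N)\ne1$ for $i\le j$. Then each $g\in\Gamma$ has the following property: for large $j$, the element $f_j(g)$ has infinite order if and only if $g$ does. By dominated convergence, $t_\infty(f_j(y))\to t_\infty(y)$ for all $y\in\ell^1(\Gamma)$. By restriction of scalars, $f_j(\Gamma)$ embeds in a group $\Lambda$ as in part 1. So $t_\infty\circ f_j$ vanishes on $K_0(\ell^1(\Gamma))$, and so does $t_\infty$.
\end{proof}

\section{Operators with Continuous Symbols}\label{sec-cont}

The index defines homomorphisms $K_1(\W)\to K_1(\W^*)\to\Z$. The next theorem shows that the first composite is always computed by \eqref{eq-index}, and that the second map is computed by it for groups with the Haagerup property. The theorem asserts the existence of a smooth representative; it does not give a formula for one.

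\begin{theorem}\label{th-cont}
Let $G\subset\bG$ be countable.
\begin{itemize}
\item[(a)] Every class in $K_1(\W)$ is represented by an invertible matrix over $\B$ of the form described in Remark~\ref{rem-infinite}.
\item[(b)] If $G$ has the Haagerup property, the same is true for $K_1(\W^*)$.
\end{itemize}
\end{theorem}

\begin{proof}
1. Let $\W_N$ be the subalgebra of $\W$ defined by the weight $w(g)=\|\ell_g\|^{2N}$. We show that $K_*(\W_N)\to K_*(\W)$ is bijective.

Let $M=C(\Sph)\otimes\mathcal K$, where $G$ acts on the compact operators $\mathcal K$ by conjugation with the complex conjugates $\overline{U_g}$. Since $g\mapsto\overline{U_g}\otimes U_g$ is multiplicative, $\ell^1_w(G,M)$ is isomorphic to the closure of a union of matrix algebras over $\W_N$. The same holds for $\ell^1(G,M)$ and $\W$. So we have to consider the map
$$K_*(\ell^1_w(G,M))\longrightarrow K_*(\ell^1(G,M)).$$
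Apply (L1) and (L2) to the homomorphism $g\mapsto\ell_g\in\Sp(n)$. They show that this map is a retract of the corresponding map for $\mathcal P\otimes M$.

The algebra $\mathcal P\otimes M$ is an algebra over $\Sp(n)/U(n)$. Let $y$ be a matrix of finite sums whose coefficients have compact support in this space. There is a compact set $K$ such that $y^k(g)$ is supported in $K\cap\ell_gK$ for all $k$ and $g$. The weight $w$ is bounded on the set of $g$ for which this intersection is nonempty. Hence $y$ has the same spectral radius in both algebras, and (L3) applies.

2. For $f\in C^\infty(\Sph)$ let $|f|_r$ be the supremum of $|X_1\cdots X_rf|$ over $\Sph$ and over all $X_i\in\mathfrak{sp}(n)$ of norm at most $1$. Since $\Sp(n)$ acts transitively, these seminorms define the $C^\infty$ topology. They satisfy $|g\cdot f|_r\le\|\ell_g\|^{2r}|f|_r$. For $0\le j\le N$ put
$$q_j(a)=\sum_{r+s=j}\frac1{r!\,s!}\sum_g\|\ell_g\|^{2(N-j)}|z_g|^s\,|a(g)|_r.$$
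The Leibniz rule and the inequality $|z_{gh}|\le|z_g|+\|\ell_g\||z_h|$ give
$$q_j(aa')\le\sum_{i=0}^jq_i(a)q_{j-i}(a').$$
Let $\B_N$ be the completion of $\B$ in the norm $\|\cdot\|_N=\sum_jq_j$. Then $\bigcap_N\B_N=\B$, and $q_0$ is the norm of $\W_N$. The last inequality implies $\|a^k\|_N\le c_a\,k^Nq_0(a)^{k-N}$ for $k\ge N$, also for matrices. So the spectral radii in $\B_N$ and $\W_N$ agree. By (L3) and part 1, $K_1(\B_N)\to K_1(\W)$ is bijective for every $N$.

3. Let $\mathscr M_N$ be the Banach algebra of infinite matrices over $\B_N$ with the norm $\sum_{j,k}(jk)^N\|y_{jk}\|_N$. The components of the group of invertible elements in $1+\mathscr M_N$ form $K_1(\B_N)$. Represent a given class in $K_1(\W)$ by invertible elements $u_N\in1+\mathscr M_N$. By part 2, $u_{N+1}^{-1}u_N$ is a finite product of exponentials in $\mathscr M_N$. We approximate the exponents by elements of $\mathscr M_{N+1}$ and multiply $u_{N+1}$ by the resulting product. In this way we can arrange, inductively, that $u_{N+1}^{\pm1}-u_N^{\pm1}$ has norm at most $2^{-N}$ in $\mathscr M_N$. The limit of the $u_N$ is invertible in $1+\bigcap_N\mathscr M_N$ and represents the given class. This proves (a).

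4. If $G$ has the Haagerup property, the assembly map into the $K$-theory of the maximal crossed product of $M$ by $G$ is bijective \cite{HK}. It factors through $K_*(\ell^1(G,M))$. Hence $K_1(\W)\to K_1(\W^*)$ is surjective, and (b) follows from (a).
\end{proof}

\end{document}
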